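\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{conj}[subsubsection]{Conjecture}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Racah matrices, JM elements and the failure of the eigenvalue hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we disprove the eigenvalue hypothesis of Itoyama, Mironov, Morozov and Morozov, which asserts that a Racah matrix of $U_q(\fsl_N)$ is determined by the normalized eigenvalues of the corresponding $R$-matrices. For three equal colors we give two different Racah matrices of size six with the same six distinct eigenvalues. For three arbitrary colors the hypothesis already fails in size three, which is the smallest possible size. In both settings the number of Racah matrices with the same eigenvalues is unbounded.
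\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The colored HOMFLY polynomial of the closure of a three-strand braid is a linear combination of traces of the braid on the multiplicity spaces in a triple tensor product of $U_q(\fsl_N)$-modules. The eigenvalues of the braid generators on these spaces are easy to write down. The hard part is the Racah matrix, which relates the eigenbases of the two generators. In 2012 Itoyama, Mironov, Morozov and Morozov \cite{IMMM} proposed that the eigenvalues already determine this matrix. The proposal was extended to braids with different colors in \cite{AM,AMS}, and it has been used to compute link polynomials and to predict symmetries of quantum $6j$-symbols. We show that both forms of it are false.

We first fix the notation. The parameter $q>1$ is real and $[n]=(q^n-q^{-n})/(q-q^{-1})$. We work with $U_q(\gl_N)$, since passing to $U_q(\fsl_N)$ only rescales the $R$-matrices. For a partition $\lambda$ with at most $N$ rows, $V_\lambda$ is the irreducible module with highest weight $\lambda$. The \emph{multiplicity space}
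\[
M(\lambda^1,\lambda^2,\lambda^3;\mu)\subset V_{\lambda^1}\otimes V_{\lambda^2}\otimes V_{\lambda^3}
\]
consists of the highest weight vectors of weight $\mu$. The partitions $\lambda^i$ are its \emph{colors}. If all three equal $\lambda$ we write $M(\lambda;\mu)$; this is a representation of the braid group $\Br_3=\langle\sigma_1,\sigma_2\rangle$.

Each pair of strands $12$, $23$, $13$ gives a list of $R$-matrix eigenvalues on $M$, see section~\ref{sec:JM}. The \emph{normalized eigenvalues} are these lists, each taken up to a common factor. In all our examples the eigenvalues in each list are distinct. The Racah matrix $U$ is then the transition matrix between the eigenbases for the pairs $12$ and $23$, and its rows and columns are labeled by the eigenvalues. If $P_\xi$ and $P'_\eta$ are the projectors onto the corresponding eigenlines, the numbers
\[
p(\xi,\eta):=\Tr(P_\xi P'_\eta)=U_{\xi\eta}\,(U^{-1})_{\eta\xi}
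\]
do not depend on the scaling of the eigenvectors. With the usual orthogonal normalization $p(\xi,\eta)=U_{\xi\eta}^2$. We call two Racah matrices \emph{different} if their arrays $p$ are different. No rescaling of the bases can identify two such matrices.

\begin{conj}[Eigenvalue hypothesis \cite{IMMM,AM,AMS}]\label{conj:eh}
Two multiplicity spaces with the same normalized eigenvalues have the same Racah matrix.
\end{conj}

For equal colors the main evidence is the theorem of Tuba and Wenzl \cite{TW}: an irreducible representation of $\Br_3$ of dimension at most five is determined by the eigenvalues of $\sigma_1$ and by the action of the center. Formulas for $U$ in these sizes are given in \cite{IMMM}, and a formula of size six is used in \cite{MM}. Repeated eigenvalues are discussed in \cite{BMSS}. Alekseev, Morozov and Sleptsov \cite{AMS} proved the hypothesis for $U_q(\fsl_2)$ with arbitrary colors.

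\subsection{Equal colors}
This is the original setting of \cite{IMMM}, and it is the one that occurs for knots.

\begin{theorem}\label{thm:six}
Let $N\ge7$. The spaces
\[
M\bigl([3,2,1,1,1];[6,6,6,2,2,1,1]\bigr),\qquad
M\bigl([4,3,2,2,2];[9,9,9,5,3,3,1]\bigr)
\]
have dimension six and the same normalized eigenvalues $\pm1,\pm q^{-2},\pm q^{-6}$. Their Racah matrices are different: the number $p(q^{-6},q^{-6})$ equals, respectively,
\[
\frac{1}{(q^2+q^{-2})^2\,[3]^2}\qquad\text{and}\qquad\frac{1}{(q^3+q^{-3})^2\,[2]^2}.
\]
\end{theorem}

The difference survives in the classical limit, where the two numbers become $1/36$ and $1/16$. The example is the first member of a series.

\begin{theorem}\label{thm:many}
For $k\ge1$ and $N\ge4k+3$ there are $2^k$ spaces $M(\lambda;\mu)$ of dimension $2\cdot3^k$ that have the same list of distinct normalized eigenvalues and pairwise different Racah matrices.
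\end{theorem}

\subsection{Arbitrary colors}
For two non-isomorphic colors only the squares of the $R$-matrix eigenvalues are canonical, and their signs depend on a choice of bases. Our next example does not rely on this freedom: the eigenvalues match together with their signs.

\begin{theorem}\label{thm:four}
Let $N\ge4$. The spaces
\[
M\bigl([3,1,1],[4,3,3],[3,1,1];[9,6,4,1]\bigr),\qquad
M\bigl([3,2,2],[4,2,2],[3,2,2];[9,7,5,1]\bigr)
\]
have dimension four. Both have the normalized eigenvalues $1,-q^{-3},-q^{-4},q^{-7}$ for the pairs $12$ and $23$, and $1,-q^{-2},-q^{-4},q^{-6}$ for the pair $13$. Their Racah matrices are different.

More generally, for $k\ge1$ and $N\ge2k$ there are $k!$ multiplicity spaces of dimension $2^k$ with the same normalized eigenvalues and pairwise different Racah matrices. In all these examples the eigenvalues in each list have distinct absolute values, the Racah matrix has no zero entries, and the pure braid group acts irreducibly.
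\end{theorem}

For three non-isomorphic colors we find the exact size at which the hypothesis breaks down.

\begin{theorem}\label{thm:three}
Consider the multiplicity spaces with pairwise non-isomorphic colors such that the eigenvalues in each list have distinct absolute values. Conjecture~\ref{conj:eh} holds for such spaces of dimension at most two. For $N\ge5$ it fails in dimension three, for the spaces
\[
M\bigl([2,1,1],[3,1,1],[4,1,1];[9,2,2,1,1]\bigr),\qquad
M\bigl([3,2,2],[4,2,2],[5,2,2];[12,5,3,3,1]\bigr).
\]
\end{theorem}

The statement about dimension two is not new, see \cite{AM}. We include its short proof because we need the resulting formula.

\subsection{Method and scope}
Concatenation of partitions turns a tensor product of multiplicity spaces into a multiplicity space. The eigenvalues multiply under this operation, and a product of lists of eigenvalues need not determine its factors. The Racah matrix, on the other hand, remembers the factors. For arbitrary colors it is enough to take all factors from $\gl_2$.

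For equal colors we need more. We find two families of three-dimensional multiplicity spaces for $\gl_4$, with the normalized eigenvalues
\[
1,\quad -q^{-2a},\quad \pm q^{-2a-2b},\qquad 1\le a<b.
\]
The Jucys--Murphy elements have the same normalized spectra in the two families, but the Racah matrices are different. Tensoring with the space of cubic invariants of the adjoint representation of $\fsl_3$ erases the sign from the list of eigenvalues and leaves the difference of the Racah matrices intact.

Because of this last step, the representations of $\Br_3$ in Theorems~\ref{thm:six} and~\ref{thm:many} are reducible. We do not decide the narrower statement in which one assumes both that the colors are equal and that the representations are irreducible.

Section~\ref{sec:mult} recalls what we need about the braiding and establishes the concatenation rule. In section~\ref{sec:ex} we compute the building blocks and assemble the examples.

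\section{Multiplicity spaces}\label{sec:mult}

\subsection{The braiding}\label{sec:braiding}
Let $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ be the sum of the contents of $\lambda$. We use three standard facts, see \cite{Ja,Lu,LR}.

\begin{enumerate}
\item[(B1)] Tensor products of the modules $V_\lambda$ are semisimple and decompose by the Littlewood--Richardson rule.
\item[(B2)] The braiding $R\colon V\otimes W\to W\otimes V$ is the composition of the quasi-$R$-matrix $\Theta$, the operator $v\otimes w\mapsto q^{(\mathrm{wt}\,v,\,\mathrm{wt}\,w)}v\otimes w$, and the flip. Here $\Theta=\sum_\beta\Theta_\beta$, the sum is over the non-negative integer combinations of the simple roots, and $\Theta_\beta$ is the canonical element of the pairing between $U^+_\beta$ and $U^-_{-\beta}$. In suitable weight bases the entries of $R$ are Laurent polynomials in $q$, and at $q=1$ we get the flip of $\gl_N$-modules.
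\item[(B3)] The square of the braiding acts on the $V_\nu$-isotypic part of $V_\lambda\otimes V_{\lambda'}$ by the scalar $q^{2(c(\nu)-c(\lambda)-c(\lambda'))}$.
\end{enumerate}

The trace of a braid on the highest weight vectors of a given weight in $V_\lambda^{\otimes n}$ is a fixed integer combination of its traces on weight spaces. By (B2) it is a Laurent polynomial in $q$, and its value at $q=1$ is the trace of the underlying permutation on the classical multiplicity space.

For $n=2$ this determines the signs in (B3). If $V_\nu$ occurs once in $V_\lambda\otimes V_\lambda$, then $R$ acts on it by
\begin{equation}\label{eq:sign}
\pm q^{c(\nu)-2c(\lambda)}.
\end{equation}
The sign is plus if the classical module lies in $S^2V_\lambda$ and minus if it lies in $\Lambda^2V_\lambda$.

\subsection{Jucys--Murphy elements}\label{sec:JM}
Pure braids act on $M=M(\lambda^1,\lambda^2,\lambda^3;\mu)$ for any colors. We put
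\[
A_{12}=\sigma_1^2,\qquad A_{23}=\sigma_2^2,\qquad A_{13}=\sigma_2^{-1}\sigma_1^2\sigma_2 .
\]
Let $\{i,j,l\}=\{1,2,3\}$. We call $\nu$ a \emph{channel} for the pair $ij$ if $V_\nu\subset V_{\lambda^i}\otimes V_{\lambda^j}$ and $V_\mu\subset V_\nu\otimes V_{\lambda^l}$. By (B3), the operator $A_{ij}$ is diagonalizable and its eigenvalues are the positive numbers $q^{2(c(\nu)-c(\lambda^i)-c(\lambda^j))}$, where $\nu$ runs over the channels.

If $\lambda^i=\lambda^j$, the $R$-matrix eigenvalues for the pair $ij$ are the eigenvalues of the half twist of these two strands. Otherwise they are square roots of the eigenvalues of $A_{ij}$, and the eigenlines are those of $A_{ij}$.

The Jucys--Murphy (JM) elements of $\Br_3$ are $\sigma_1^2=A_{12}$ and $\sigma_2\sigma_1^2\sigma_2=A_{23}A_{13}$. The second one is the square of the braiding of $V_{\lambda^1}\otimes V_{\lambda^2}$ with $V_{\lambda^3}$. Applying (B3) to both of them, we see that their product is a positive scalar on $M$:
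\begin{equation}\label{eq:twist}
A_{12}A_{23}A_{13}=(\sigma_1\sigma_2)^3=q^{2(c(\mu)-c(\lambda^1)-c(\lambda^2)-c(\lambda^3))}.
\end{equation}

\subsection{Concatenation}
Let us add $d_i$ columns of height $N$ to $\lambda^i$ and $d_1+d_2+d_3$ such columns to $\mu$. We call this operation a \emph{shift}. It does not change the underlying $U_q(\fsl_N)$-modules, and by (B2) it multiplies each braiding by a positive scalar. Hence it preserves the normalized eigenvalues and the Racah matrix.

On the level of dimensions, the next statement is the simplest case of the well-known factorization of Littlewood--Richardson coefficients \cite{KTT,DW}. We need it together with the action of the braids.

\begin{prop}\label{prop:concat}
Let $N=N_1+N_2$. Write $\lambda^i=(\alpha^i,\beta^i)$ and $\mu=(\gamma,\delta)$, where $\alpha^i$ and $\gamma$ consist of the first $N_1$ rows. If $|\gamma|=|\alpha^1|+|\alpha^2|+|\alpha^3|$, then
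\[
M(\lambda^1,\lambda^2,\lambda^3;\mu)\cong
M(\alpha^1,\alpha^2,\alpha^3;\gamma)\otimes M(\beta^1,\beta^2,\beta^3;\delta),
\]
where the factors are taken for $\gl_{N_1}$ and $\gl_{N_2}$. Under these isomorphisms every braid acts by the tensor product of its actions on the two factors.
\end{prop}

\begin{proof}
Define the level of a weight to be the sum of its first $N_1$ coordinates. The Chevalley generator $E_{N_1}$ raises the level by one, $F_{N_1}$ lowers it by one, and the other generators preserve it. Let $V^{top}_{\lambda^i}\subset V_{\lambda^i}$ be the part of maximal level, that is, of level $|\alpha^i|$. It is obtained from the highest weight vector by applying the $F_j$ with $j\ne N_1$. Thus it is a finite-dimensional highest weight module over $U_q(\gl_{N_1})\otimes U_q(\gl_{N_2})$, and so it equals $V_{\alpha^i}\boxtimes V_{\beta^i}$.

By the assumption on $|\gamma|$, all vectors of weight $\mu$ in the triple product lie in $V^{top}_{\lambda^1}\otimes V^{top}_{\lambda^2}\otimes V^{top}_{\lambda^3}$, and $E_{N_1}$ kills them. Such a vector is therefore a highest weight vector for $\gl_N$ if and only if it is one for $\gl_{N_1}\times\gl_{N_2}$. This gives the isomorphism.

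Suppose that $\beta$ involves the $N_1$-th simple root. Then $U^+_\beta$ raises the level, so $\Theta_\beta$ vanishes on a tensor product of two top parts. The remaining terms of $\Theta$ form the product of the quasi-$R$-matrices of $\gl_{N_1}$ and $\gl_{N_2}$. The diagonal factor in (B2) is a product as well. This proves the claim about the braids.
\end{proof}

Any two multiplicity spaces can be combined in this way: after a sufficiently large shift of the first one, the concatenated sequences are partitions. If both spaces have equal colors, we use a shift with $d_1=d_2=d_3$, and the result again has equal colors. If we take $\beta^i=\delta=0$, we see that an example for one value of $N$ is an example for all larger values.

\section{Construction of the counterexamples}\label{sec:ex}

\subsection{Blocks of dimension two}

\begin{lemma}\label{lem:two}
Let $\dim M=2$. Suppose that, after rescaling by positive constants, $A_{12}$, $A_{23}$, $A_{13}$ have the eigenvalues $\{1,x\}$, $\{1,y\}$, $\{1,z\}$, where $x,y\neq1$. Then the array $p$ is
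\[
\begin{pmatrix}p_0&1-p_0\\1-p_0&p_0\end{pmatrix},\qquad
p_0=\frac{\sqrt{xyz}\,(1+z^{-1})-x-y}{(1-x)(1-y)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:twist} the product of the rescaled operators is a positive scalar. Taking the determinant, we find that this scalar is $\sqrt{xyz}$. Hence $\Tr(A_{12}A_{23})=\sqrt{xyz}\,(1+z^{-1})$. On the other hand, $A_{12}=x+(1-x)P_1$ and $A_{23}=y+(1-y)P'_1$, so the same trace is
\[
x+y+(1-x)(1-y)\Tr(P_1P_1').
\]
This gives $p_0$. Since $\sum_\xi P_\xi=\sum_\eta P'_\eta=1$, the rows and the columns of $p$ sum to one.
\end{proof}

For positive integers $n_1,n_2,n_3$ we consider the following space for $\gl_2$:
\[
D(n_1,n_2,n_3):=M\bigl([n_1],[n_2],[n_3];[n_1+n_2+n_3-1,1]\bigr).
\]
It has dimension two, and its channels for the pair $ij$ are $[n_i+n_j]$ and $[n_i+n_j-1,1]$. Hence its normalized eigenvalues are
\begin{equation}\label{eq:Deig}
1,\quad -q^{-(n_i+n_j)}.
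\end{equation}
For $n_i=n_j$ the sign is dictated by \eqref{eq:sign}, and for $n_i\ne n_j$ we choose the same sign. Put $u_i=q^{-2n_i}$. Lemma~\ref{lem:two} with $x=u_1u_2$, $y=u_2u_3$, $z=u_1u_3$ gives
\begin{equation}\label{eq:Dp}
p_0=\frac{u_2(1-u_1)(1-u_3)}{(1-u_1u_2)(1-u_2u_3)}=\frac{[n_1][n_3]}{[n_1+n_2][n_2+n_3]},
\end{equation}
where the brackets denote quantum integers. In particular $0<p_0<1$.

\subsection{The adjoint block}

\begin{prop}\label{prop:Z}
The space $Z:=M([2,1];[3,3,3])$ for $\gl_3$ has a basis in which $\sigma_1=\sigma_2=\operatorname{diag}(1,-1)$.
\end{prop}

\begin{proof}
The module $V_{[2,1]}$ is the adjoint representation and $V_{[3,3,3]}$ is one-dimensional. Classically, $Z$ is the space of invariant trilinear forms on $\fsl_3$. It has the basis $\Tr(XYW)\pm\Tr(XWY)$, so it is the sum of the trivial and the sign representations of $S_3$.

The only channel is $[3,2,1]$, and $c([3,2,1])=c([2,1])=0$. Hence $\sigma_1^2=\sigma_2^2=1$, and $\Br_3$ acts on $Z$ through $S_3$ for every $q$. The trace of a given braid is then a Laurent polynomial in $q$ that takes finitely many values. It is therefore constant and equal to the classical trace.
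\end{proof}

\subsection{Blocks of dimension three}
Fix integers $1\le a<b$. We define two spaces for $\gl_4$, both with a rectangular color:
\begin{align*}
T^+(a,b)&:=M\bigl([r,r];[3r-1,\,3r+1-2m,\,m,\,m]\bigr), & r&=b-1,\quad m=b-a,\\
T^-(a,b)&:=M\bigl([r,r];[3r-1,\,r+a,\,r+a,\,r+1-2a]\bigr), & r&=a+b-1.
\end{align*}
In the first case $1\le m\le r$, and in the second case $2\le2a\le r$.

\begin{prop}\label{prop:T}
The space $T^\pm(a,b)$ has dimension three. Its normalized eigenvalues are $1,\ -q^{-2a},\ \pm q^{-2a-2b}$.
\end{prop}

\begin{proof}
The Littlewood--Richardson rule gives
\[
V_{[r,r]}\otimes V_{[r,r]}=\bigoplus_{0\le i\le j\le r}V_{\nu(i,j)},\qquad \nu(i,j)=[2r-i,\,2r-j,\,j,\,i].
\]
To find the signs in \eqref{eq:sign}, we realize the classical tensor square as the part of bidegree $(r,r)$ in the coordinate ring of $\mathrm{Gr}(2,4)\times\mathrm{Gr}(2,4)$. This ring is a domain. Its part of bidegree $(1,1)$ is $\Lambda^2\mathbb C^4\otimes\Lambda^2\mathbb C^4$, which has highest weight vectors $f_0,f_1,f_2$ of weights $[2,2]$, $[2,1,1]$, $[1,1,1,1]$. The flip fixes $f_0$ and $f_2$ and changes the sign of $f_1$. The highest weight vector of weight $\nu(i,j)$ is $f_0^{r-j}f_1^{j-i}f_2^i$, so its sign is $(-1)^{i+j}$. Summing the contents, we see that up to a common factor $R$ acts on $V_{\nu(i,j)}$ by
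\begin{equation}\label{eq:rect}
(-1)^{i+j}\,q^{-i(2r+3-i)-j(2r+1-j)}.
\end{equation}

Next we list the channels. Let $\mu$ be the last partition in the definition of $T^\pm$ and let $\nu=\nu(i,j)$. A Littlewood--Richardson tableau of shape $\mu/\nu$ and weight $(r,r)$ is given by the numbers $x_l$ of ones and $y_l$ of twos in the rows $l=1,\dots,4$. The conditions are that $\nu+x+y=\mu$, that $(\nu+x)/\nu$ and $\mu/(\nu+x)$ are horizontal strips with $r$ boxes, and that
\[
y_1+\dots+y_l\le x_1+\dots+x_{l-1},\qquad l=1,\dots,4 .
\]
The inequalities for $l=1$ and $l=4$ give $y_1=0$ and $x_4=0$. Since $\mu_1=3r-1$, we get $x_1=r-1+i$, and so
\[
i+x_2+x_3=1 .
\]
This leaves three possibilities for $(i,x_2,x_3)$. Each of them determines $j$, because $\mu_{l+1}\le\nu_l+x_l\le\mu_l$. Namely, for $T^+$ the equality $\mu_3=\mu_4$ forces $j=m-x_3$, and for $T^-$ the equality $\mu_2=\mu_3$ forces $j=r-a+x_2$. We arrive at the following candidates:
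\[
\begin{array}{c|c|c|c}
 &(i,j)&x&y\\ \hline
T^+&(0,m-1)&(r-1,0,1,0)&(0,\,r-m,\,0,\,m)\\
   &(0,m)&(r-1,1,0,0)&(0,\,r-m,\,0,\,m)\\
   &(1,m)&(r,0,0,0)&(0,\,r+1-m,\,0,\,m-1)\\ \hline
T^-&(0,r-a)&(r-1,0,1,0)&(0,\,0,\,2a-1,\,r+1-2a)\\
   &(0,r-a+1)&(r-1,1,0,0)&(0,\,0,\,2a-1,\,r+1-2a)\\
   &(1,r-a)&(r,0,0,0)&(0,\,0,\,2a,\,r-2a)
\end{array}
\]
The first three satisfy all the conditions because $1\le m\le r$, and the last three because $2\le 2a\le r$. Thus both spaces have dimension three.

By \eqref{eq:rect}, the step from $j-1$ to $j$ multiplies the eigenvalue by $-q^{-2(r+1-j)}$, and the step from $i=0$ to $i=1$ multiplies it by $-q^{-2(r+1)}$. In both halves of the table the second eigenvalue is therefore $-q^{-2a}$ times the first. For $T^+$ the third is $-q^{-2b}$ times the second. For $T^-$ the third is $-q^{-2a-2b}$ times the first.
\end{proof}

The formula in the next lemma is known, see \cite{TW,IMMM}. We prove it under a hypothesis that is easy to check in our situation.

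\begin{lemma}\label{lem:three}
Suppose that $M(\lambda;\mu)$ has dimension three, that $\sigma_1$ has distinct eigenvalues $\xi_1,\xi_2,\xi_3$, and that $|\xi_i|^3\ne|\xi_1\xi_2\xi_3|$ for $i=1,2,3$. Then
\[
p(\xi_3,\xi_3)=\left(\frac{\xi_3(\xi_1+\xi_2)}{(\xi_3-\xi_1)(\xi_3-\xi_2)}\right)^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the scalar \eqref{eq:twist}. Taking the determinant we get $\theta^3=(\xi_1\xi_2\xi_3)^6$. On a $\Br_3$-invariant line both generators would act by the same $\xi_i$, and we would have $\theta=\xi_i^6$. By our assumption there is no such line.

The elements $S=\sigma_1\sigma_2\sigma_1$ and $C=\sigma_1\sigma_2$ generate $\Br_3$, so they have no common eigenvector. Both are diagonalizable because $S^2=C^3=\theta$. The operator $S$ cannot be a scalar, hence its eigenspaces have dimensions two and one, and $(\Tr S)^2=\theta$. An eigenspace of $C$ of dimension at least two would meet the two-dimensional eigenspace of $S$. So the eigenvalues of $C$ are the three cube roots of $\theta$, and
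\[
\Tr(S\sigma_1^{-1})=\Tr C=0,\qquad \Tr(\sigma_1S)=\Tr C^2=0 .
\]
The projector $P=P_{\xi_3}$ equals
\[
P=\frac{\xi_3\,\bigl(\sigma_1-(\xi_1+\xi_2)+\xi_1\xi_2\,\sigma_1^{-1}\bigr)}{(\xi_3-\xi_1)(\xi_3-\xi_2)},
\qquad\text{whence}\qquad
\Tr(SP)=-\frac{\xi_3(\xi_1+\xi_2)\,\Tr S}{(\xi_3-\xi_1)(\xi_3-\xi_2)} .
\]
Since $S\sigma_1S^{-1}=\sigma_2$, we have $P'_{\xi_3}=\theta^{-1}SPS$. As $P$ has rank one, $\Tr(PP'_{\xi_3})=\theta^{-1}\Tr(SP)^2$.
\end{proof}

The lemma applies to $T^\pm(a,b)$, because the mean of $0$, $a$, $a+b$ lies strictly between $a$ and $a+b$. Let $\tau^\pm(a,b)$ be the diagonal entry of $p$ at the eigenvalue of smallest absolute value. With $u=q^{-2a}$ and $w=q^{-2a-2b}$ we obtain
\begin{equation}\label{eq:tau}
\tau^\pm(a,b)=\left(\frac{w(1-u)}{(1\mp w)(u\pm w)}\right)^2 .
\end{equation}
Since $0<w<u<1$, both denominators are positive, and their difference is $2w(1-u)\ne0$. Therefore
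\begin{equation}\label{eq:differ}
\tau^+(a,b)\neq\tau^-(a,b).
\end{equation}

\subsection{The examples with equal colors}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We have $T^+(1,2)=M([1,1];[2,2,1,1])$ and $T^-(1,2)=M([2,2];[5,3,3,1])$. The shifts of $Z$ by one and by two columns are $M([3,2,1];[6,6,6])$ and $M([4,3,2];[9,9,9])$. We apply Proposition~\ref{prop:concat} with $N_1=3$ and $N_2=4$. Up to a rescaling of the generators, the two spaces in the theorem are
\[
Z\otimes T^+(1,2),\qquad Z\otimes T^-(1,2).
\]
By Proposition~\ref{prop:Z}, the representation $Z\otimes T$ is the direct sum of $T$ and of the representation obtained from $T$ by changing the signs of both generators. Hence in both cases the normalized eigenvalues are $\pm1,\pm q^{-2},\pm q^{-6}$, and
\[
p(q^{-6},q^{-6})=p(-q^{-6},-q^{-6})=\tau^\pm(1,2).
\]
In particular, this number does not depend on the sign of the normalizing factor. Substituting $u=q^{-2}$ and $w=q^{-6}$ in \eqref{eq:tau} gives the stated values. They are different by \eqref{eq:differ}.
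\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $a_l=4^{l-1}$. For $\varepsilon\in\{+,-\}^k$ consider
\[
M_\varepsilon=Z\otimes T^{\varepsilon_1}(a_1,2a_1)\otimes\dots\otimes T^{\varepsilon_k}(a_k,2a_k).
\]
By Proposition~\ref{prop:concat}, up to a rescaling of the generators this is a multiplicity space with equal colors for $\gl_{4k+3}$. Its normalized eigenvalues are
\[
\pm q^{-2e},\qquad e=\sum_{l=1}^k e_l\,4^{l-1},\quad e_l\in\{0,1,3\}.
\]
They do not depend on $\varepsilon$. They are distinct because the $e_l$ are the digits of $e$ in base four.

Fix $l$. The sum of the projectors $P_\xi$ over all $\xi$ with $e_l=3$ acts on the $l$-th factor $T^{\varepsilon_l}$ as the projector for the eigenvalue of smallest absolute value, and as the identity on the other factors. The same holds for the projectors $P'_\eta$. Hence the sum of $p(\xi,\eta)$ over all $\xi$ and $\eta$ with $e_l=3$ equals
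\[
2\cdot3^{k-1}\,\tau^{\varepsilon_l}(a_l,2a_l).
\]
By \eqref{eq:differ}, the array $p$ determines $\varepsilon$.
\end{proof}

\subsection{The examples with different colors}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Proposition~\ref{prop:concat} with $N_1=N_2=2$, the two spaces are
\[
D(2,1,2)\otimes D(1,3,1),\qquad D(1,2,1)\otimes D(2,2,2),
\]
up to a shift of the first factor. The triples $(n_1+n_2,\,n_2+n_3,\,n_1+n_3)$ of the factors are $(3,3,4)$, $(4,4,2)$ for the first space and $(3,3,2)$, $(4,4,4)$ for the second. Thus \eqref{eq:Deig} gives the stated eigenvalues in both cases. By \eqref{eq:Dp} the number $p(1,-q^{-3})$ equals, respectively,
\[
\Bigl(1-\frac{[2]^2}{[3]^2}\Bigr)\frac1{[4]^2}=\frac{[5]}{[3]^2[4]^2},\qquad
\Bigl(1-\frac1{[3]^2}\Bigr)\frac{[2]^2}{[4]^2}=\frac{[2]^3[4]}{[3]^2[4]^2}.
\]
These are different, since $[2]^3[4]>[2][4]=[5]+[3]$.

For the general statement, let $s$ be a permutation of $\{1,\dots,k\}$. Put $n_l=2^{s(l)}$ and $d_l=2^{k+l}$, and consider
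\[
M_s=\bigotimes_{l=1}^k D(n_l,\,d_l-n_l,\,n_l).
\]
This is a multiplicity space for $\gl_{2k}$. Its normalized eigenvalues are labeled by the subsets $I\subset\{1,\dots,k\}$. They are $\prod_{l\in I}(-q^{-d_l})$ for the pairs $12$ and $23$, and $\prod_{l\in I}(-q^{-2n_l})$ for the pair $13$. None of the three lists depends on $s$, and the absolute values in each list are distinct.

The array $p$ is the Kronecker product of the arrays of the factors. If we sum its entries over all pairs of subsets that do not contain $l$, we get $2^{k-1}[n_l]^2/[d_l]^2$. Hence $p$ determines every $n_l$, that is, it determines $s$.

Finally, in all these examples $p$ has no zero entries, because $0<p_0<1$ for each factor. A non-zero subspace that is invariant under the pure braids contains an eigenvector of $A_{12}$. This vector has a non-zero projection to every eigenline of $A_{23}$, so the subspace is the whole space.
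\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In dimension one there is nothing to prove. In dimension two the array $p$ is given by Lemma~\ref{lem:two}, and an orthogonal matrix of size two is determined by the squares of its entries up to the signs of its rows and columns.

For the two spaces in the theorem we apply Proposition~\ref{prop:concat} with $N_1=1$ and $N_2=4$. They are the tensor products of a one-dimensional space with $T^+(1,2)$ and with $T^-(1,2)$. By Proposition~\ref{prop:T}, on both spaces each of $A_{12}$, $A_{23}$, $A_{13}$ has the eigenvalues $1,q^{-4},q^{-12}$ up to a common factor. The diagonal entry of $p$ at the smallest eigenvalue is $\tau^+(1,2)$ for the first space and $\tau^-(1,2)$ for the second. These numbers are different by \eqref{eq:differ}.
\end{proof}

\end{document}
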